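\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{The Structure Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bg}{\mathbf g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
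\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}

\title{Every measure preserving system is mixing of all orders\\ over a canonical factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a structure theory for strong mixing which parallels the classical theories of weak and mild mixing. Call a set \emph{multiply rigid} if it can be approximated by Boolean combinations of boundedly many of its own, arbitrarily remote, translates. For any action of a countably infinite abelian group these sets form a factor, and a bounded real function is orthogonal to this factor exactly when its multiple autocorrelations tend to zero. Such a function is then almost uncorrelated with products of translates of \emph{arbitrary} bounded functions, outside a number of hyperplanes which does not depend on those functions. It follows that the multiply rigid factor is the smallest characteristic factor for multiple ergodic averages along arbitrary sequences. We also compute it by an entropy formula. Iterating the construction gives an analogue of the Furstenberg--Zimmer theorem for ordinary limits. Together with the recent solution of Rokhlin's problem, this shows that every measure preserving transformation is mixing of all orders relative to a factor which is disjoint from all strongly mixing transformations.
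\end{abstract}

\tableofcontents

\section{Introduction}

Fix a countably infinite abelian group $G$. A \emph{system} is a quadruple $\bX=(X,\cA,\mu,(T_g)_{g\in G})$ consisting of a measure preserving action of $G$ on a standard probability space. We write $T_gf=f\circ T_g$, and $g\to\infty$ means that $g$ leaves every finite subset of $G$. This paper is about the multiple correlations
\begin{equation}\label{1.Correlation}
\int T_{g_0}f_0\cdot T_{g_1}f_1\cdots T_{g_\ell}f_\ell\dd\mu,\qquad f_0,\dots,f_\ell\in L^\infty(\mu),
\end{equation}
in the regime where $g_i-g_j\to\infty$ for all $i\neq j$. The system is \emph{strongly mixing} if \eqref{1.Correlation} always tends to $\prod_i\int f_i\dd\mu$ when $\ell=1$, and it is \emph{mixing of all orders} if this happens for every $\ell$.

Rokhlin \cite{Rokhlin} asked whether the first property implies the second. Ledrappier \cite{Ledrappier} showed that it does not when $G=\Z^2$. Bergelson and Zelada \cite{BZ} proved that, for every abelian $G$, strong mixing forces the expected limit outside a combinatorially small set of tuples $(g_0,\dots,g_\ell)$. For $G=\Z$ the question was answered very recently.

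\begin{thm}[\cite{OpenAI}]\label{1.Rokhlin}
Every strongly mixing invertible transformation of a probability space is mixing of all orders.
\end{thm}

These results concern systems which are strongly mixing from the outset. For the two weaker kinds of mixing one knows much more, namely what goes wrong in a general system. Weak mixing is the absence of compact factors, and mild mixing is the absence of rigid factors \cite{FW}. Furthermore, every ergodic system is a relatively weakly mixing extension of a distal one \cite{F77,Zimmer}, and such an extension is relatively weakly mixing of all orders. This is the basis of the ergodic proof of Szemer\'edi's theorem. The parallel between the three kinds of mixing, which is a main theme of \cite{BZ}, leads to the following problem.

\begin{problem}
Given an arbitrary system, identify the part of it which governs the \emph{ordinary} limits of \eqref{1.Correlation}, and show that the rest of the system is mixing of all orders.
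\end{problem}

For $\ell=1$ this was done by Parreau \cite{Parreau}. He showed that the weak limits of sequences $T^{n_k}u$, $n_k\to\infty$, generate a factor which is disjoint from all strongly mixing transformations and which is non-trivial unless $T$ is strongly mixing. His construction has been developed further by Farhangi, Moreira and Zelada \cite{FMZ}. However, Parreau's factor does not control correlations of higher order (see Example \ref{6.Weyl}). Nor can one proceed by a relative form of Theorem \ref{1.Rokhlin}, since de la Rue \cite{delaRue} found an extension of $\Z$-systems which is relatively $2$-mixing but not relatively $3$-mixing.

We solve the Structure Problem for every $\ell$ and every $G$. The structured objects are the following.

\begin{defn}\label{1.MultiplyRigid}
A set $A\in\cA$ is \textbf{multiply rigid} if for every $\epsilon>0$ there is an $r\in\N$ with this property: for every finite $K\subseteq G$ there are $g_1,\dots,g_r\notin K$ and a Boolean combination $A'$ of $T_{g_1}^{-1}A,\dots,T_{g_r}^{-1}A$ such that $\mu(A\triangle A')<\epsilon$. A system is multiply rigid if all of its measurable sets are.
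\end{defn}

The point of the definition is that $r$ does not depend on $K$. Rigid sets satisfy it with $r=1$, and the coordinate sets of Ledrappier's system satisfy it with $r=2$.

By a \emph{hyperplane} in $G^\ell$ we always mean a set $\{(g_1,\dots,g_\ell)\,|\,g_i=c\}$, where $i$ and $c$ are fixed. Our basic result is the following dichotomy.

\begin{thm}\label{1.Dichotomy}
The multiply rigid sets of a system $\bX$ form an invariant $\sigma$-algebra $\cR=\cR(\bX)$. For a real function $f\in L^\infty(\mu)$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\E(f\,|\,\cR)=0$.
\item For every $r\in\N$, $\int T_{g_1}f\cdots T_{g_r}f\dd\mu\to0$ as all the differences $g_i-g_j$, $i\ne j$, go to infinity. (For $r=1$ this means $\int f\dd\mu=0$.)
\item For every $\ell\in\N$ and $\epsilon>0$ there is a $C\in\N$ such that, for every extension of $\bX$ and all functions $u_1,\dots,u_\ell$ on that extension with $|u_i|\le1$, the set
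$$\Big\{(g_1,\dots,g_\ell)\in G^\ell\,\Big|\,\Big|\int f\cdot T_{g_1}u_1\cdots T_{g_\ell}u_\ell\Big|>\epsilon\Big\}$$
is contained in a union of $C$ hyperplanes.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item Condition (ii) is not linear in $f$, and yet it defines the orthogonal complement of a factor. It plays, for ordinary limits, the role which the vanishing of the Host--Kra seminorms \cite{HK} plays for Ces\`aro limits.
\item The hyperplanes in (iii) cannot be avoided: take $u_1$ proportional to $T_{-c}f$ and $u_2=\dots=u_\ell=1$.
\item Statement (iii) goes beyond mixing of all orders even when $\bX$ has that property. The constant $C$ does not depend on the $u_i$, and the $u_i$ may live on an extension with no mixing properties at all.
\item Condition (ii) cannot be restricted to a bounded range of $r$, and the theorem fails for free groups (Examples \ref{6.Weyl} and \ref{6.Free}).
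\end{enumerate}
\end{rem}

Throughout, $K$ denotes a finite subset of $G$ containing $0$. A tuple $(g_i)$, or a finite set $\{g_i\}$, is \emph{$K$-separated} if $g_i-g_j\notin K$ whenever $i\ne j$. The next theorem shows that $\cR$ is a universal characteristic factor.

\begin{thm}\label{1.Characteristic}
Let $f_0,\dots,f_\ell\in L^\infty(\mu)$, let $\tilde f_i=\E(f_i\,|\,\cR)$ and let $\epsilon>0$.
\begin{enumerate}[(a)]
\item There is a $K$ such that, for every $K$-separated tuple $(g_0,\dots,g_\ell)$,
$$\Big|\int\prod_{i=0}^\ell T_{g_i}f_i\dd\mu-\int\prod_{i=0}^\ell T_{g_i}\tilde f_i\dd\mu\Big|<\epsilon.$$
\item There is an $N_0$ such that, for every $N\ge N_0$ and all $a_1,\dots,a_\ell:\{1,\dots,N\}\to G$ for which the maps $a_i$ and $a_i-a_j$, $i\ne j$, are injective,
$$\Big\|\frac1N\sum_{n=1}^N\Big(\prod_{i=1}^\ell T_{a_i(n)}f_i-\prod_{i=1}^\ell T_{a_i(n)}\tilde f_i\Big)\Big\|_2<\epsilon.$$
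\end{enumerate}
Any factor which can replace $\cR$ in (a), or in (b), for all $\ell$, $f_i$ and $\epsilon$ contains $\cR$.
\end{thm}

In the terminology of \cite{BZ}, part (a) says that the sets of good tuples are $\tilde\Sigma_1^*$ in \emph{every} system, once the product of the integrals is replaced by the correlation in $\cR$. Part (b) extends the theorem of Blum and Hanson \cite{BH}, which is the case of one function in a strongly mixing system. Characteristic factors are well understood for sequences with arithmetic structure: see \cite{HK,Ziegler} for linear sequences and nilfactors, and \cite{DL} for polynomials and the Pinsker factor. In (b), no structure is assumed.

The factor $\cR$ can also be computed by means of entropy. For a finite partition $P$ and a finite set $F\subseteq G$, put $P^F=\bigvee_{g\in F}T_g^{-1}P$.

\begin{thm}\label{1.Entropy}
For every finite partition $P$,
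$$\lim_{r\to\infty}\ \frac1r\ \sup_K\ \inf\big\{H(P^F)\,\big|\,F\text{ is $K$-separated and }|F|=r\big\}=H(P\,|\,\cR).$$
\end{thm}

This completes a pair of known formulas for ergodic transformations. The supremum of the sequence entropies of $P$ is its entropy conditioned on the Kronecker factor \cite{HMY}, and $\lim_n h(T^n,P)$ is its entropy conditioned on the Pinsker factor.

We turn to the analogue of the Furstenberg--Zimmer theorem. By a \emph{factor} we mean an invariant sub-$\sigma$-algebra of $\cA$, taken modulo null sets.

\begin{defn}\label{1.Relative}
Let $\cB$ be a factor of $\bX$.
\begin{enumerate}
\item A set $A$ is \textbf{multiply rigid over $\cB$} if it satisfies Definition \ref{1.MultiplyRigid} with $A'$ allowed to be any set in $\cB\vee\sigma(T_{g_1}^{-1}A,\dots,T_{g_r}^{-1}A)$. We write $\cR(\cB)$ for the family of all such sets.
\item $\bX$ is \textbf{mixing of all orders over $\cB$} if, for all $\ell$ and $f_0,\dots,f_\ell\in L^\infty(\mu)$,
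$$\Big\|\E\Big(\prod_{i=0}^\ell T_{g_i}f_i\,\Big|\,\cB\Big)-\prod_{i=0}^\ell T_{g_i}\E(f_i\,|\,\cB)\Big\|_1\to0$$
as all the differences $g_i-g_j$, $i\neq j$, go to infinity.
\end{enumerate}
\end{defn}

Our main result, Theorem \ref{3.Main}, is the form of Theorems \ref{1.Dichotomy} and \ref{1.Entropy} relative to an arbitrary factor $\cB$. It shows in particular that $\cR(\cB)$ is a factor. We may therefore define a tower of factors, indexed by the ordinals: $\cD_0$ is trivial, $\cD_{\alpha+1}=\cR(\cD_\alpha)$, and at limit ordinals we take joins. Since $L^2(\mu)$ is separable, the tower stabilizes at a countable ordinal. We denote its top by $\cD(\bX)$, and we call $\bX$ \textbf{multiply distal} if $\cD(\bX)=\cA$.

\begin{thm}\label{1.Structure}
Every system $\bX$ is mixing of all orders over $\cD(\bX)$, and $\cD(\bX)$ is the smallest factor with this property. The system determined by $\cD(\bX)$ is multiply distal, and it is disjoint from every system which is mixing of all orders.
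\end{thm}

For a single transformation, Theorem \ref{1.Rokhlin} converts these results into statements about strong mixing.

\begin{cor}\label{1.ForZ}
Let $G=\Z$.
\begin{enumerate}[(a)]
\item Every system is mixing of all orders over a factor which is disjoint from all strongly mixing systems.
\item The following statements about a system $\bX$ are equivalent:
\begin{enumerate}[(i)]
\item $\bX$ is strongly mixing.
\item Every multiply rigid set has measure $0$ or $1$.
\item Every bounded real function of mean zero satisfies (iii) of Theorem \ref{1.Dichotomy}.
\item The limit in Theorem \ref{1.Entropy} equals $H(P)$ for every finite partition $P$.
\item $\bX$ is disjoint from all multiply distal systems.
\end{enumerate}
\end{enumerate}
\end{cor}

Corollary \ref{1.ForZ} is the only result of this paper which relies on \cite{OpenAI}. Part (a) contains Theorem \ref{1.Rokhlin}, but we do not give a new proof of that theorem. We also do not give an algebraic classification of multiply rigid systems, and we do not settle the question of del Junco and Rudolph \cite{dJR} on pairwise independent joinings in zero entropy.

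The proofs rest on a counting argument. Out of $D$ tuples with large correlation we build a grid of sums, similar to the sums used in \cite{BZ}. The functions $u_i$ are evaluated at the vertices of the grid, and one translate of $f$ is attached to each of its lines. There are $D/\ell$ times as many lines as vertices, so for large $D$ the values of the $u_i$ carry too little information to predict many nearly independent copies of $f$. Counting of this kind is familiar from lower bounds for locally decodable codes \cite{KT}. The exponential estimate which we use is a form of Azuma's inequality for multiplicative systems \cite{Azuma}.

The paper is organized as follows. Section 2 contains the counting argument. In Section 3 we state and prove the main result. Section 4 deals with characteristic factors, and Section 5 with the structure theorem and disjointness. Section 6 is devoted to examples.

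\begin{rem}
Ergodicity is never assumed. Functions are real valued unless stated otherwise, and logarithms are natural.
\end{rem}

\section{Some auxiliary facts involving grids and multiplicative systems}

In this section $G$ may be any countable abelian group, finite or infinite. We call an element $\bg=(g_1,\dots,g_\ell)\in G^\ell$ a \emph{shape}, and we always put $g_0=0$. A shape is $K$-separated if the tuple $(g_0,g_1,\dots,g_\ell)$ is.

\begin{defn}
Let $\ell,D\in\N$. The set of \textbf{vertices} is $\cV=\{1,\dots,\ell\}^D$. The set $\cL$ of \textbf{lines} consists of the words in $\{0,\dots,\ell\}^D$ with exactly one letter $0$. For $L\in\cL$ and $1\le i\le\ell$, the vertex $L(i)$ is obtained by changing this letter to $i$.
\end{defn}

Thus $|\cV|=\ell^D$ and $|\cL|=D\ell^{D-1}$. Given shapes $\bg_t=(g_{t,1},\dots,g_{t,\ell})$, $1\le t\le D$, let
$$p(w)=g_{1,w_1}+\dots+g_{D,w_D},\qquad w\in\{0,\dots,\ell\}^D.$$
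If the letter $0$ of a line $L$ is in place $t$, then by commutativity
\begin{equation}\label{2.Line}
p(L(i))=p(L)+g_{t,i},\qquad 1\le i\le\ell.
\end{equation}
Let $\Delta_0=\{0\}$, and let $\Delta_t$ be the set of all differences of two sums of the form $g_{1,w_1}+\dots+g_{t,w_t}$. This set is symmetric, it depends only on $\bg_1,\dots,\bg_t$, and $|\Delta_t|\le(\ell+1)^{2t}$.

\begin{lem}\label{2.Separation}
If $\bg_t$ is $(K+\Delta_{t-1})$-separated for every $t\le D$, then $p(w)-p(w')\notin K$ for all distinct $w,w'\in\{0,\dots,\ell\}^D$.
\end{lem}
\begin{proof}
Let $t$ be the last place in which $w$ and $w'$ differ. Then $p(w)-p(w')=g_{t,w_t}-g_{t,w'_t}+\delta$ with $\delta\in\Delta_{t-1}$. If this belonged to $K$, then $g_{t,w_t}-g_{t,w'_t}$ would belong to $K+\Delta_{t-1}$.
\end{proof}

The next lemma makes no assumption about the joint distribution of its two families of random variables.

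\begin{lem}\label{2.Counting}
Let $N=|\cL|$. Let $\xi_L$, $L\in\cL$, and $\zeta_{v,i}$, $v\in\cV$, $1\le i\le\ell$, be $[-1,1]$-valued random variables on one probability space. Suppose that $|\E\prod_{L\in S}\xi_L|\le2^{-N}$ for every non-empty $S\subseteq\cL$. Then
$$\frac1N\sum_{L\in\cL}\E\Big(\xi_L\prod_{i=1}^\ell\zeta_{L(i),i}\Big)\le\frac{2\ell}{\sqrt D}.$$
\end{lem}
\begin{proof}
For $z\in[-1,1]^{\cV\times\{1,\dots,\ell\}}$ put $\Phi(z)=\sum_L\xi_L\prod_iz_{L(i),i}$. This is an affine function of each coordinate of $z$. Hence $\Phi(\zeta)\le\Phi^*$, where $\Phi^*$ is the maximum of $\Phi$ over the $2^{\ell^{D+1}}$ points $z$ with coordinates $\pm1$.

Fix one such point. Then $\Phi(z)=\sum_Ls_L\xi_L$ with non-random signs $s_L$. By convexity, $e^{\tau x}\le\cosh\tau+x\sinh\tau$ for $|x|\le1$ and $\tau>0$. Expanding the product, we obtain
$$\E e^{\tau\Phi(z)}\le(\cosh\tau)^N\,\E\prod_{L\in\cL}(1+s_L\xi_L\tanh\tau)\le(\cosh\tau)^N(1+2^N\cdot2^{-N})\le2e^{N\tau^2/2}.$$
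Summing over $z$ and using Jensen's inequality gives
$$\tau\,\E\Phi^*\le(\ell^{D+1}+1)\log2+N\tau^2/2.$$
With the optimal choice of $\tau$, this yields
$$\frac{\E\Phi^*}{N}\le\Big(\frac{2(\ell^{D+1}+1)\log2}{D\ell^{D-1}}\Big)^{1/2}\le\frac{2\ell}{\sqrt D}.\qedhere$$
\end{proof}

The following proposition is the main technical tool of the paper.

\begin{prop}\label{2.Main}
Let $\cB$ be a factor of $\bX$, let $|f|\le1$, let $\ell,D\in\N$ and put $N=D\ell^{D-1}$. Suppose that
\begin{equation}\label{2.Hypothesis}
\Big\|\E\Big(\prod_{g\in F}T_gf\,\Big|\,\cB\Big)\Big\|_1\le2^{-N}\quad\text{for every $K$-separated set $F$ with }1\le|F|\le N.
\end{equation}
Put $M=(\ell+1)^{2D}|K|$. Then, for all $u_1,\dots,u_\ell$ with $|u_i|\le1$, the set
$$E=\Big\{\bg\in G^\ell\,\Big|\,\Big\|\E\Big(f\prod_{i=1}^\ell T_{g_i}u_i\,\Big|\,\cB\Big)\Big\|_1>\frac{2\ell}{\sqrt D}\Big\}$$
is contained in a union of at most $(\ell^2M)^\ell$ hyperplanes.
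\end{prop}
\begin{proof}
Call a family of shapes \emph{scattered} if, for all $0\le i<j\le\ell$, the map $\bg\mapsto g_j-g_i$ is injective on it. We first show that every scattered subset of $E$ has at most $M$ elements.

Suppose that a scattered subset of $E$ has more than $M$ elements. We choose $\bg_1,\dots,\bg_D$ from it successively, so that $\bg_t$ is $(K+\Delta_{t-1})$-separated. This is possible because each ordered pair $i\ne j$ and each element of $K+\Delta_{t-1}$ exclude at most one shape, so that at most $(\ell+1)^2(\ell+1)^{2D-2}|K|=M$ shapes are excluded at each step. By Lemma \ref{2.Separation}, the points $p(L)$, $L\in\cL$, are distinct and $K$-separated.

Let $\phi_t$ be the sign of $\E(f\prod_iT_{g_{t,i}}u_i\,|\,\cB)$. For a line $L$ whose letter $0$ is in place $t$, and for a vertex $v$, put
$$\xi_L=T_{p(L)}(\phi_tf),\qquad\zeta_{v,i}=T_{p(v)}u_i.$$
The translates of the $\phi_t$ are $\cB$-measurable and bounded by $1$. So \eqref{2.Hypothesis} implies that the $\xi_L$ satisfy the hypothesis of Lemma \ref{2.Counting}. On the other hand, by \eqref{2.Line} and the invariance of $\mu$, every line $L$ satisfies
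$$\int\xi_L\prod_{i=1}^\ell\zeta_{L(i),i}\dd\mu=\int\phi_t\,f\prod_{i=1}^\ell T_{g_{t,i}}u_i\dd\mu>\frac{2\ell}{\sqrt D}.$$
This contradicts Lemma \ref{2.Counting}.

Now take a maximal scattered subset of $E$. Every element of $E$ shares one of the differences $g_j-g_i$ with a member of this subset. Hence $E$ is covered by at most $\ell M$ hyperplanes and at most $\binom\ell2M$ sets of the form $\{g_j=g_i+c\}$, where $1\le i<j\le\ell$. If $\ell=1$ we are done.

If $\ell>1$ we argue by induction. On the set $\{g_j=g_i+c\}$ we have $T_{g_i}u_i\cdot T_{g_j}u_j=T_{g_i}(u_i\cdot T_cu_j)$, so only $\ell-1$ functions, each bounded by $1$, remain. Hypothesis \eqref{2.Hypothesis} for $\ell$ implies the same hypothesis for $\ell-1$. Therefore the part of $E$ in this set is covered by at most $(\ell^2M)^{\ell-1}$ hyperplanes. Since $\ell+\binom\ell2\le\ell^2$, the total is at most $(\ell^2M)^\ell$.
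\end{proof}

\begin{rem}
Proposition \ref{2.Main} is effective, and it has content for finite groups too. Let $G=\mathbb F_q$, with $q$ an odd prime, act on itself by translations, and let $\chi$ be the Legendre symbol. Weil's bound gives $|\sum_x\prod_{g\in F}\chi(x+g)|\le|F|\sqrt q$ for non-empty $F$. So \eqref{2.Hypothesis} holds with $K=\{0\}$ and trivial $\cB$ as soon as $q\ge N^24^N$. Consequently, for all $u_i:\mathbb F_q\to[-1,1]$, the tuples with
$$\Big|\sum_{x\in\mathbb F_q}\chi(x)\,u_1(x+g_1)\cdots u_\ell(x+g_\ell)\Big|>\epsilon q$$
lie on a number of hyperplanes which depends only on $\ell$ and $\epsilon$.
\end{rem}

\section{Multiply rigid sets are the only obstruction to mixing of all orders}

From now on $G$ is infinite again. In this section we fix a system $\bX$ and a factor $\cB$. For a finite partition $P$ and $r\in\N$, put
$$H_r(P\,|\,\cB)=\sup_K\ \inf\big\{H(P^F\,|\,\cB)\,\big|\,F\text{ is $K$-separated and }|F|=r\big\}.$$
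Here is our main result. Theorems \ref{1.Dichotomy} and \ref{1.Entropy} are the case of trivial $\cB$.

\begin{thm}\label{3.Main}
The family $\cR(\cB)$ is a factor containing $\cB$. For every finite partition $P$,
\begin{equation}\label{3.Formula}
\lim_{r\to\infty}\frac1rH_r(P\,|\,\cB)=H(P\,|\,\cR(\cB)).
\end{equation}
For $f\in L^\infty(\mu)$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\E(f\,|\,\cR(\cB))=0$.
\item For every $r\in\N$ and $\delta>0$ there is a $K$ such that $\|\E(\prod_{g\in F}T_gf\,|\,\cB)\|_1\le\delta$ for all $K$-separated sets $F$ with $|F|=r$.
\item For every $\ell\in\N$ and $\epsilon>0$ there is a $C\in\N$ such that, for every extension of $\bX$ and all functions $u_1,\dots,u_\ell$ on that extension with $|u_i|\le1$, the set
$$\Big\{\bg\in G^\ell\,\Big|\,\Big\|\E\Big(f\prod_{i=1}^\ell T_{g_i}u_i\,\Big|\,\cB\Big)\Big\|_1>\epsilon\Big\}$$
is contained in a union of $C$ hyperplanes.
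\end{enumerate}
\end{thm}

We will prove all of this for an auxiliary factor $\cS$, defined by weak limits, and then show that $\cS=\cR(\cB)$.

\subsection{The algebra of weak limits}

Let $\cW$ be the set of all weak limits in $L^2(\mu)$ of sequences of the form
\begin{equation}\label{3.Limit}
W_k=\phi_k\prod_{i=1}^\ell T_{g_{k,i}}u_i,\qquad k\in\N.
\end{equation}
Here $\ell\in\N$ and the functions $u_i$ are fixed, $|u_i|\le1$, each $\phi_k$ is $\cB$-measurable with $|\phi_k|\le1$, and $g_{k,i}\to\infty$ as $k\to\infty$ for each $i$. Let $\cS$ be the $\sigma$-algebra generated by $\cW$. Parreau's factor is what one gets by taking $\cB$ trivial and allowing only $\ell=1$. The advantage of allowing all $\ell$ is the following lemma.

\begin{lem}\label{3.Algebra}
$\cS$ is a factor containing $\cB$, and the linear span of $\cW$ is dense in $L^2(\cS)$.
\end{lem}
\begin{proof}
The set $\cW$ is invariant, its elements are bounded by $1$, and it contains the unit ball of $L^\infty(\cB)$. We claim that it is closed under multiplication. Let $W_k\to W$ and $W'_k\to W'$ weakly, with both sequences of the form \eqref{3.Limit}. Then
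$$\lim_{k\to\infty}\lim_{j\to\infty}W_kW'_j=\lim_{k\to\infty}W_kW'=WW'$$
weakly. The weak topology on the unit ball of $L^2(\mu)$ is metrizable, so $W_kW'_{j(k)}\to WW'$ for some sequence $j(k)\to\infty$. The sequence $W_kW'_{j(k)}$ is again of the form \eqref{3.Limit}, which proves the claim.

Thus the span of $\cW$ is an algebra of bounded functions containing the constants. Such an algebra is dense in the $L^2$ space of the $\sigma$-algebra which it generates.
\end{proof}

\begin{lem}\label{3.Orthogonal}
Suppose that $f\in L^\infty(\mu)$ and $\E(f\,|\,\cS)=0$.
\begin{enumerate}[(a)]
\item $\int fW_k\dd\mu\to0$ for every sequence of the form \eqref{3.Limit}.
\item Let $Q$ be a finite partition and let $F_k=\{g_{k,1},\dots,g_{k,\ell}\}$, where $g_{k,i}\to\infty$ for each $i$. If the functions $\psi_k$ are uniformly bounded and $\psi_k$ is $(\cB\vee Q^{F_k})$-measurable, then $\int f\psi_k\dd\mu\to0$.
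\end{enumerate}
\end{lem}
\begin{proof}
Every subsequence of $(W_k)$ has a further subsequence which converges weakly to an element of $\cW$. This gives (a). In (b) we may assume $|\psi_k|\le1$. Then
$$\psi_k=\sum_{A_1,\dots,A_\ell\in Q}\phi_{k,A_1,\dots,A_\ell}\prod_{i=1}^\ell T_{g_{k,i}}\one_{A_i}$$
with $\cB$-measurable coefficients bounded by $1$, and (a) applies to each summand.
\end{proof}

\begin{prop}\label{3.Equivalence}
For $f\in L^\infty(\mu)$, each of the statements (ii) and (iii) in Theorem \ref{3.Main} is equivalent to $\E(f\,|\,\cS)=0$.
\end{prop}
\begin{proof}
We may assume that $|f|\le1$.

Suppose that $\E(f\,|\,\cS)=0$. Then $\E(f\,|\,\cB)=0$, which is (ii) for $r=1$. If (ii) failed for some $r=\ell+1\ge2$, then, after translating, we would find $\delta>0$ and sequences $g_{k,i}\to\infty$, $1\le i\le\ell$, with $\|\E(f\prod_iT_{g_{k,i}}f\,|\,\cB)\|_1>\delta$. Taking $\phi_k$ to be the sign of this conditional expectation contradicts Lemma \ref{3.Orthogonal}(a).

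Suppose that (ii) holds, and let $\ell$ and $\epsilon$ be given. Choose $D$ with $2\ell/\sqrt D\le\epsilon$, and then choose $K$ so that \eqref{2.Hypothesis} holds. This hypothesis remains valid, with the same $K$, in every extension of $\bX$. Proposition \ref{2.Main}, applied in the extension, gives (iii).

Finally, suppose that (iii) holds. A sequence of shapes all of whose coordinates go to infinity meets each hyperplane finitely many times. Hence $\int fW_k\dd\mu\to0$ for every sequence \eqref{3.Limit}. So $f$ is orthogonal to $\cW$, and $\E(f\,|\,\cS)=0$ by Lemma \ref{3.Algebra}.
\end{proof}

\subsection{The entropy formula}

We first pass from weak convergence to approximation in norm, while keeping the number of translates bounded. For a shape $\bg\in G^\ell$ we write $Q^{\bg}=Q^{\{g_1,\dots,g_\ell\}}$.

\begin{lem}\label{3.Prediction}
Let $\psi_1,\dots,\psi_n\in L^2(\cS)$ and $\delta>0$. There exist a finite partition $Q$ and an $\ell\in\N$ such that, for every $K$, there is a $K$-separated shape $\bg\in G^\ell$ for which each $\psi_j$ is within distance $\delta$ of $L^2(\cB\vee Q^{\bg})$.
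\end{lem}
\begin{proof}
If the conclusion holds for two finite families of functions, then it holds for their union. Indeed, we can join the two partitions and concatenate the two shapes. The result is $K$-separated provided that the second shape is chosen after the first one, $\bg$, and is separated with respect to $K\cup\bigcup_i(g_i+K)\cup\bigcup_i(g_i-K)$. It follows that it suffices to treat a single function, and that the functions for which the conclusion holds with every $\delta$ form a closed subspace. By Lemma \ref{3.Algebra}, it remains to consider the weak limit $W$ of a sequence \eqref{3.Limit}, with $\ell_0$ factors $u_i$, say.

After passing to a subsequence, each difference $g_{k,i}-g_{k,j}$ either is constant or goes to infinity. Merging the factors with constant differences, as at the end of the proof of Proposition \ref{2.Main}, we may assume that all the differences with $i\neq j$ go to infinity. Choose $Q$ so that $\sum_i\|u_i-\E(u_i\,|\,Q)\|_2<\delta/2$. Then each $W_k$ is within $\delta/2$ of $\phi_k\prod_iT_{g_{k,i}}\E(u_i\,|\,Q)$. Fix an integer $m>20/\delta^2$ and put $\ell=m\ell_0$.

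Given $K$, choose $k_1<\dots<k_m$ successively, so large that the $\ell$ elements $g_{k_s,i}$ form a $K$-separated shape $\bg$ and that $|\langle W_{k_s}-W,W_{k_t}-W\rangle|\le1/m$ for $s\neq t$. Then
$$\Big\|\frac1m\sum_{s=1}^mW_{k_s}-W\Big\|_2^2\le\frac4m+\frac1m<\frac{\delta^2}4,$$
and the average $\frac1m\sum_sW_{k_s}$ is within $\delta/2$ of $L^2(\cB\vee Q^{\bg})$.
\end{proof}

\begin{prop}\label{3.Entropy}
For every finite partition $P$, $\ \lim_{r\to\infty}\frac1rH_r(P\,|\,\cB)=H(P\,|\,\cS)$.
\end{prop}
\begin{proof}
Two $K$-separated finite sets can be translated so that they are disjoint and their union is $K$-separated. Hence $H_r(P\,|\,\cB)$ is subadditive in $r$, and the limit exists and equals $\inf_r\frac1rH_r(P\,|\,\cB)$. For $A\in P$, put $\pi_A=\E(\one_A\,|\,\cS)$.

\emph{Lower bound.} Let $F_k$ be sets of a fixed size whose elements go to infinity, and put $q_{k,A}=\E(\one_A\,|\,\cB\vee P^{F_k})$. Let $\theta>0$. We apply Lemma \ref{3.Orthogonal}(b) to $f=\one_A-\pi_A$ and $\psi_k=\log(q_{k,A}+\theta)$, and then use Gibbs' inequality:
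\begin{align*}
H(P\,|\,\cB\vee P^{F_k})&\ge-\sum_{A\in P}\int\one_A\log(q_{k,A}+\theta)\dd\mu\\
&=-\sum_{A\in P}\int\pi_A\log(q_{k,A}+\theta)\dd\mu+o(1)\ \ge\ H(P\,|\,\cS)-\log(1+|P|\theta)+o(1).
\end{align*}
Since $\theta$ is arbitrary, $\liminf_kH(P\,|\,\cB\vee P^{F_k})\ge H(P\,|\,\cS)$. For any finite $F$, the chain rule and the invariance of $\cB$ give
\begin{equation}\label{3.Chain}
H(P^F\,|\,\cB)\ge\sum_{g\in F}H\big(P\,\big|\,\cB\vee P^{(F\setminus\{g\})-g}\big).
\end{equation}
If $F$ is $K$-separated, then each of the sets $(F\setminus\{g\})-g$ avoids $K$. Letting $K$ increase to $G$ with $|F|=r$ fixed, we get $H_r(P\,|\,\cB)\ge rH(P\,|\,\cS)$.

\emph{Upper bound.} Let $\epsilon>0$. Choose $\theta>0$ and then $\delta>0$ so that $\log(1+|P|\theta)+|P|\delta/\theta<\epsilon$. Apply Lemma \ref{3.Prediction} to the functions $\pi_A$, obtaining $Q$ and $\ell$. Let $\bg$ be any of the shapes which the lemma provides, and put $q_A=\E(\pi_A\,|\,\cB\vee Q^{\bg})$. Then $\|q_A-\pi_A\|_2\le\delta$ and $\sum_Aq_A=1$. By Gibbs' inequality, and because $\log$ is $\theta^{-1}$-Lipschitz on $[\theta,\infty)$,
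\begin{equation}\label{3.Predictor}
\begin{aligned}
H(P\,|\,\cB\vee Q^{\bg})&\le-\sum_{A\in P}\int\one_A\log\frac{q_A+\theta}{1+|P|\theta}\dd\mu\\
&\le-\sum_{A\in P}\int\one_A\log(\pi_A+\theta)\dd\mu+\epsilon\ \le\ H(P\,|\,\cS)+\epsilon.
\end{aligned}
\end{equation}

Fix $D$ and $K$. Choose successively shapes $\bg_1,\dots,\bg_D$ which satisfy \eqref{3.Predictor} and the hypothesis of Lemma \ref{2.Separation}. The set $F=p(\cL)$ is $K$-separated and has $N=D\ell^{D-1}$ elements. By \eqref{2.Line} and \eqref{3.Predictor},
$$H(P^F\,|\,\cB)\le H(Q^{p(\cV)})+\sum_{L\in\cL}H\big(T_{p(L)}^{-1}P\,\big|\,\cB\vee Q^{p(\cV)}\big)\le\ell^D\log|Q|+N\big(H(P\,|\,\cS)+\epsilon\big).$$
As $K$ was arbitrary,
$$\frac1NH_N(P\,|\,\cB)\le\frac{\ell\log|Q|}D+H(P\,|\,\cS)+\epsilon.$$
It remains to let $D\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Identification of the factor}

\begin{proof}[Proof of Theorem \ref{3.Main}]
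By Lemma \ref{3.Algebra} and Propositions \ref{3.Equivalence} and \ref{3.Entropy}, it suffices to show that $\cR(\cB)=\cS$. Let $A\in\cA$ and $P=\{A,X\setminus A\}$.

Suppose that $A\in\cR(\cB)$, and put $f=\one_A-\E(\one_A\,|\,\cS)$. Given $\epsilon>0$, there are $r\in\N$, sequences $g_{k,1},\dots,g_{k,r}\to\infty$ and sets $A'_k\in\cB\vee P^{\{g_{k,1},\dots,g_{k,r}\}}$ with $\mu(A\triangle A'_k)<\epsilon$. By Lemma \ref{3.Orthogonal}(b),
$$\|f\|_2^2=\int f\one_A\dd\mu\le\epsilon+\lim_{k\to\infty}\int f\one_{A'_k}\dd\mu=\epsilon.$$
Hence $f=0$, that is, $A\in\cS$.

Conversely, suppose that $A\in\cS$ and let $\epsilon>0$. By Proposition \ref{3.Entropy} there is an $r\ge2$ with $H_r(P\,|\,\cB)<\epsilon r$. So, for every $K$, there is a $K$-separated set $F$ of size $r$ with $H(P^F\,|\,\cB)<\epsilon r$. By \eqref{3.Chain}, there is a set $F'$ of size $r-1$, disjoint from $K$, such that $H(P\,|\,\cB\vee P^{F'})<\epsilon$. Let $q=\E(\one_A\,|\,\cB\vee P^{F'})$ and $A'=\{q>1/2\}$. Since $\min(q,1-q)\le-q\log q-(1-q)\log(1-q)$, we have
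$$\mu(A\triangle A')=\int\min(q,1-q)\dd\mu<\epsilon.$$
Thus $A\in\cR(\cB)$.
\end{proof}

\section{Some results on averages along arbitrary sequences}

In this section we deduce Theorem \ref{1.Characteristic} from Theorem \ref{1.Dichotomy}. The uniformity of the constant $C$ is essential in part (b), where one of the functions $u_i$ is the average being estimated.

\begin{proof}[Proof of Theorem \ref{1.Characteristic}]
We may assume that $|f_i|\le1$ for all $i$. If we replace the $f_i$ by the $\tilde f_i$ one at a time, each of the two differences becomes a sum of at most $\ell+1$ terms. In each term one function, $f=f_j-\tilde f_j$, satisfies $\E(f\,|\,\cR)=0$, while the other functions, which we call $u_i$, are bounded by $1$. It suffices to show that one such term is small. Let $\eta>0$, and let $C$ be the constant which Theorem \ref{1.Dichotomy}(iii) gives for $f$, $\ell$ and $\eta$.

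(a) The term equals $\int f\prod_{i\ne j}T_{g_i-g_j}u_i\dd\mu$. Its absolute value is at most $\eta$ unless one of the differences $g_i-g_j$ lies in a certain finite set.

(b) The term is the norm of $S=\frac1N\sum_nT_{a_j(n)}f\prod_{i\ne j}T_{a_i(n)}u_i$. We have $|S|\le2$ and
$$\|S\|_2^2=\frac2N\sum_{n=1}^N\int f\cdot T_{-a_j(n)}(S/2)\prod_{i\ne j}T_{a_i(n)-a_j(n)}u_i\dd\mu.$$
Each of the $\ell$ coordinates $-a_j(n)$ and $a_i(n)-a_j(n)$ is an injective function of $n$, so each hyperplane is met for at most one value of $n$. Therefore $\|S\|_2^2\le2\eta+4C/N$. This bound does not depend on the maps $a_i$.

Finally, let $\cC$ be a factor which can replace $\cR$ in (a) or in (b), and let $f$ be bounded with $\E(f\,|\,\cC)=0$. We claim that $f$ satisfies (ii) of Theorem \ref{1.Dichotomy}. In the case of (a) this is immediate. In the case of (b), suppose that it does not. Since $\int f\dd\mu=0$, there are $\ell\ge1$ and sequences $a_1,\dots,a_\ell$, going to infinity together with their differences, such that $\int f\prod_iT_{a_i(n)}f\dd\mu$ converges to a non-zero number. After passing to a subsequence, the maps $a_i$ and $a_i-a_j$ are injective. But then $\frac1N\sum_{n\le N}\prod_iT_{a_i(n)}f\to0$ in norm, a contradiction. So $\E(f\,|\,\cR)=0$ for every such $f$, which means that $\cR\subseteq\cC$.
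\end{proof}

\section{The structure theorem and disjointness}

Two observations will be used repeatedly. First, $\cR(\cB)$ increases with $\cB$. Second, whether a set $A$ is multiply rigid over $\cB$ depends only on the factor generated by $A$ and $\cB$, and not on the ambient system. It follows by induction that the tower $(\cD_\alpha)$ of a factor of $\bX$ is contained, level by level, in the tower of $\bX$. It also follows that the systems determined by $\cR(\bX)$ and by $\cD(\bX)$ are multiply rigid and multiply distal, respectively.

\subsection{Relative mixing of all orders}

\begin{prop}\label{5.FixedPoint}
A system $\bX$ is mixing of all orders over a factor $\cB$ if and only if $\cR(\cB)=\cB$.
\end{prop}
\begin{proof}
Suppose that $\bX$ is mixing of all orders over $\cB$. Every bounded $f$ with $\E(f\,|\,\cB)=0$ satisfies (ii) of Theorem \ref{3.Main}, and so $\E(f\,|\,\cR(\cB))=0$. Hence $\cR(\cB)=\cB$.

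Conversely, suppose that $\cR(\cB)=\cB$. As in Section 4, the difference in Definition \ref{1.Relative}(2) is a sum of $\ell+1$ terms $\E(T_{g_j}f\prod_{i\ne j}T_{g_i}u_i\,|\,\cB)$, with $u_i$ bounded and $\E(f\,|\,\cB)=0$. Translating by $-g_j$ and applying Theorem \ref{3.Main}(iii), we see that each term tends to $0$ in $L^1$.
\end{proof}

Let $\cY$ and $\cC$ be factors containing a factor $\cB$. Recall that they are \emph{independent over $\cB$} if $\E(f\,|\,\cC)=\E(f\,|\,\cB)$ for all $f\in L^\infty(\cY)$.

\begin{prop}\label{5.Independence}
Let $\cY$ and $\cC$ be factors of $\bX$ which contain a factor $\cB$ and are independent over it. If the system determined by $\cY$ is mixing of all orders over $\cB$, then $\cY$ and $\cC\vee\cD(\bX)$ are independent over $\cB$.
\end{prop}
\begin{proof}
Put $\cC_\alpha=\cC\vee\cD_\alpha$. We show by transfinite induction that $\cY$ and $\cC_\alpha$ are independent over $\cB$. For $\alpha=0$ this is the hypothesis, and at limit ordinals it follows from the martingale convergence theorem.

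Suppose that it holds for $\alpha$. Let $f\in L^\infty(\cY)$ satisfy $\E(f\,|\,\cB)=0$. For every finite $F\subseteq G$,
$$\E\Big(\prod_{g\in F}T_gf\,\Big|\,\cC_\alpha\Big)=\E\Big(\prod_{g\in F}T_gf\,\Big|\,\cB\Big).$$
Hence $f$ satisfies (ii) of Theorem \ref{3.Main} relative to $\cC_\alpha$, and so $\E(f\,|\,\cR(\cC_\alpha))=0$. Since $\cC_{\alpha+1}\subseteq\cR(\cC_\alpha)$, we get $\E(f\,|\,\cC_{\alpha+1})=0$. This proves the statement for $\alpha+1$.
\end{proof}

\subsection{Closure and disjointness properties}

\begin{cor}\label{5.Closure}
\begin{enumerate}[(a)]
\item The class of multiply rigid systems and the class of multiply distal systems are closed under factors and countable joinings.
\item Let $\bZ$ be mixing of all orders, let $\bY$ be disjoint from $\bZ$, and let $\bX$ be multiply distal. Then every joining of $\bX$ and $\bY$ is disjoint from $\bZ$.
\item For any two systems, $\cR(\bX\times\bY)=\cR(\bX)\otimes\cR(\bY)$.
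\end{enumerate}
\end{cor}
\begin{proof}
(a) Closure under joinings follows from the observations at the start of this section, since $\cR$ and $\cD$ are $\sigma$-algebras. A factor of a multiply rigid system is multiply rigid by definition. Now let $\bX$ be multiply distal, let $\cY$ be a factor of $\bX$, and let $\cB\subseteq\cY$ be the top of the tower of $\cY$. By Proposition \ref{5.FixedPoint}, $\cY$ is mixing of all orders over $\cB$. Proposition \ref{5.Independence}, with $\cC=\cB$, shows that $\cY$ and $\cA$ are independent over $\cB$. Hence $\cY=\cB$.

(b) In any joining of the three systems, apply Proposition \ref{5.Independence} with $\cB$ trivial, with $\cY$ the $\sigma$-algebra of $\bZ$, and with $\cC$ that of $\bY$. The factor $\cD$ of the joining contains the $\sigma$-algebra of $\bX$.

(c) The inclusion $\supseteq$ is clear. Let $f$ and $h$ be bounded functions on $\bX$ and $\bY$, one of which is orthogonal to the corresponding factor $\cR$. The multiple autocorrelations of $f\otimes h$ are products of those of $f$ and $h$, so $f\otimes h$ satisfies (ii) of Theorem \ref{1.Dichotomy}. Such functions span a dense subspace of the orthogonal complement of $L^2(\cR(\bX)\otimes\cR(\bY))$, and this gives the other inclusion.
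\end{proof}

Part (b) says that multiply distal systems are multipliers for disjointness from mixing of all orders. Multipliers for disjointness from mixing are the subject of \cite{FMZ}.

\begin{proof}[Proof of Theorem \ref{1.Structure}]
Since $\cR(\cD(\bX))=\cD(\bX)$, Proposition \ref{5.FixedPoint} shows that $\bX$ is mixing of all orders over $\cD(\bX)$. If $\bX$ is mixing of all orders over $\cB$, then $\cR(\cB)=\cB$, and by monotonicity and induction $\cD_\alpha\subseteq\cB$ for every $\alpha$. We have already noted that $\cD(\bX)$ determines a multiply distal system. The disjointness is Corollary \ref{5.Closure}(b) with $\bY$ trivial.
\end{proof}

\begin{cor}\label{5.Characterization}
For any countably infinite abelian group $G$, a system $\bX$ is mixing of all orders if and only if it satisfies any one of the statements (ii)--(v) of Corollary \ref{1.ForZ}(b).
\end{cor}
\begin{proof}
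By Proposition \ref{5.FixedPoint}, $\bX$ is mixing of all orders if and only if $\cR(\bX)$ is trivial, which is (ii). Theorems \ref{1.Dichotomy} and \ref{1.Entropy} show that (ii) is equivalent to (iii) and to (iv). Mixing of all orders implies (v) by Theorem \ref{1.Structure}. Finally, (v) implies (ii), because $\cR(\bX)$ determines a multiply distal system and no system is disjoint from one of its own non-trivial factors.
\end{proof}

Corollary \ref{1.ForZ} follows at once from Theorem \ref{1.Structure}, Corollary \ref{5.Characterization} and Theorem \ref{1.Rokhlin}.

\begin{rem}
For an ergodic transformation, $\cD(\bX)$ lies between the maximal distal factor and the Pinsker factor. The first inclusion holds because $\bX$ is relatively weakly mixing over $\cD(\bX)$, and the maximal distal factor is the smallest factor with this property. The second follows from Sinai's factor theorem, because $\cD(\bX)$ is disjoint from all Bernoulli shifts. Rigid weakly mixing systems and strongly mixing systems of zero entropy show that either inclusion can be strict.
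\end{rem}

\section{Examples}

\subsection{Some multiply rigid systems}

A system is \emph{partially rigid} if there are $\beta>0$ and $g_k\to\infty$ such that $\liminf_k\mu(A\cap T_{g_k}^{-1}A)\ge\beta\mu(A)$ for all $A\in\cA$. By the argument of Katok \cite{Katok}, ergodic interval exchange transformations have this property.

\begin{prop}
Every partially rigid system is multiply rigid.
\end{prop}
\begin{proof}
By the compactness of the set of couplings, we may pass to a subsequence and find a self-joining $\nu$ with $\int u\otimes v\dd\nu=\lim_k\int u\cdot T_{g_k}v\dd\mu$ for all bounded $u$ and $v$. Since $\nu(A\times B)\ge\beta\mu(A\cap B)$, the measure $\nu$ dominates $\beta$ times the diagonal joining.

Let $f$ be bounded with $\E(f\,|\,\cR)=0$. For bounded $u,v$ and $h\in G$,
$$\int(f\otimes f)\cdot(T_hu\otimes T_hv)\dd\nu=\lim_{k\to\infty}\int f\cdot T_hu\cdot T_{g_k}f\cdot T_{g_k+h}v\dd\mu.$$
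By Theorem \ref{1.Dichotomy}(iii), this tends to $0$ as $h\to\infty$. By density, $\int(f\otimes f)\cdot\psi\circ(T_h\times T_h)\dd\nu\to0$ for every $\psi\in L^2(\nu)$. Take $\psi$ to be the indicator of the diagonal, which is invariant. We get $\beta\int f^2\dd\mu\le0$, so $f=0$.
\end{proof}

\begin{example}
Ledrappier's system is the shift on the group of all $x\in(\Z/2\Z)^{\Z^2}$ with $x_n=x_{n+(1,0)}+x_{n+(0,1)}$. It satisfies $x_0=x_{(2^k,0)}+x_{(0,2^k)}$ for every $k$, so the set $\{x_0=0\}$ is multiply rigid. Since $\cR$ is a factor, the whole system is multiply rigid. It is therefore disjoint from every $\Z^2$-system which is mixing of all orders, although it is itself strongly mixing.
\end{example}

\begin{example}\label{6.Weyl}
Let $d\ge2$, let $\omega$ be irrational, and consider the Weyl system
$$T(\theta_1,\dots,\theta_d)=(\theta_1+\omega,\theta_2+\theta_1,\dots,\theta_d+\theta_{d-1})$$
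on $(\R/\Z)^d$. We have
\begin{equation}\label{6.Polynomial}
\theta_d\circ T^n=\sum_{m=0}^{d-1}\binom nm\theta_{d-m}+\binom nd\omega.
\end{equation}
Taking differences of order $d+1$ gives $\theta_d=\sum_{j=1}^{d+1}(-1)^{j+1}\binom{d+1}j\theta_d\circ T^{jn}$ for every $n$. So the real and imaginary parts of $e^{2\pi i\theta_d}$ belong to the span of $\cW$, formed with trivial $\cB$. Since the translates of $\theta_d$ generate the $\sigma$-algebra, the system is multiply rigid. Parreau's factor, in contrast, consists only of the functions of $\theta_1$, because the spectrum on their orthogonal complement is Lebesgue.

For distinct $n_1,\dots,n_d$ the matrix with entries $\binom{n_j}m$, $0\le m<d$, is non-singular. By \eqref{6.Polynomial}, any $d$ of the variables $\theta_d\circ T^n$ are therefore independent and uniformly distributed. Hence $f=\cos2\pi\theta_d$ satisfies (ii) of Theorem \ref{1.Dichotomy} for all $r\le d$, although it is $\cR$-measurable.
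\end{example}

\subsection{The factors $\cR$ and $\cD$ can differ}

\begin{prop}
There is a multiply distal $\Z$-system which is not multiply rigid.
\end{prop}
\begin{proof}
Let $(Y,S)$ be the product of countably many Weyl systems with $d=4$. It is multiply rigid by Corollary \ref{5.Closure}(a). Let $\eta_j$ be the function $\cos2\pi\theta_4$ on the $j$-th component, and put $\varphi=\sum_j\eta_j/j$. This series of independent centered variables converges almost everywhere. On $X=Y\times\R/2\pi\Z$ define $T(y,s)=(Sy,s+\varphi(y))$, and write $\varphi_n=\sum_{0\le t<n}\varphi\circ S^t$.

We have $e^{is}=e^{-i\varphi_n}\cdot e^{is}\circ T^n$ for every $n\in\N$. Thus, if $\cB$ is the $\sigma$-algebra of $Y$, the functions $\cos s$ and $\sin s$ lie in the span of $\cW$. Hence $\cR(\cB)=\cA$, and so $\cD_2=\cA$.

It remains to show that $f=\cos s$ satisfies (ii) of Theorem \ref{1.Dichotomy}. Let $0=n_1<\dots<n_r$. The integral of $\prod_mf\circ T^{n_m}$ is $2^{-r}$ times the sum, over the choices of signs with $\sum_m\sigma_m=0$, of the numbers
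$$I=\E\exp\Big(i\sum_m\sigma_m\varphi_{n_m}\Big).$$
Write $\sum_m\sigma_m\varphi_{n_m}=\sum_tw_t\,\varphi\circ S^t$. Then $|w_t|=1$ for $0\le t<n_2$, so $V=\sum_tw_t^2\ge n_2$. By independence, $I=\prod_j\E e^{iZ_j/j}$, where $Z_j=\sum_tw_t\,\eta_j\circ S^t$.

Any four of the variables $\eta_j\circ S^t$, $t\in\Z$, are independent, so $\E Z_j^2=V/2$ and $\E Z_j^4\le3V^2/4$. If $Z'_j$ is an independent copy of $Z_j$, then $\E(Z_j-Z_j')^2=V$ and $\E(Z_j-Z'_j)^4\le3V^2$. For $j\ge\sqrt V$ this gives
$$|\E e^{iZ_j/j}|^2=\E\cos\frac{Z_j-Z'_j}j\le1-\frac V{2j^2}+\frac{V^2}{8j^4}\le1-\frac{3V}{8j^2}.$$
Therefore $|I|^2\le\exp\big(-\frac{3V}8\sum_{j\ge\sqrt V}j^{-2}\big)$, which tends to $0$ as $n_2\to\infty$.
\end{proof}

\subsection{Commutativity cannot be dropped}

\begin{example}\label{6.Free}
Let $\Gamma$ be the free group on generators $a_k,b_k$, $k\in\N$. Let $\mathcal M$ be the left $\mathbb F_2[\Gamma]$-module with generators $x,u,v$ and relations $x+a_ku+b_kv=0$, $k\in\N$. The group $\Gamma$ acts on the compact dual of $\mathcal M$ and preserves its Haar measure. Each $m\in\mathcal M$ defines a character $f_m$ with values $\pm1$, and the translate of $f_m$ by $\gamma\in\Gamma$ is $f_{\gamma m}$.

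The elements $\gamma x$, $\gamma\in\Gamma$, are linearly independent. Indeed, a linear dependence would come from a non-empty finite sum of translated relations in which all the terms involving $u$ and $v$ cancel. This would produce a cycle in the bipartite graph with edges $\{(\gamma a_k,u),(\gamma b_k,v)\}$, $\gamma\in\Gamma$, $k\in\N$. But this graph is a forest, because the elements $a_k^{-1}b_k$ freely generate a subgroup.

So the translates of $f_x$ are independent, and $f_x$ satisfies the analogue of (ii) of Theorem \ref{1.Dichotomy}. However, $\int f_x\,f_{a_ku}\,f_{b_kv}=1$ for every $k$, so (iii) fails.
\end{example}

\end{document}
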